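# THE OKA PRINCIPLE FOR RAMIFIED MAPPINGS BY ADDING VARIABLES

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

A holomorphic map $h\colon Z\to X$ onto a Stein space satisfies the **Oka principle** if its continuous sections can be deformed to holomorphic ones. After the work of Oka [O2] and Grauert [Gr] on bundles, Gromov [Gro2] established this principle for elliptic submersions; detailed proofs are due to Forstnerič and Prezelj [FP1–FP3]. Forstnerič [F1] then allowed $h$ to be ramified and the sections to be multivalued, provided that the initial section is holomorphic near a subvariety $X_0\subset X$ over which all ramification occurs.

The proof in [F1] adapts the arguments of [FP2, FP3]. These require bounded solutions of the $\bar\partial$-equation, approximation and gluing theorems with parameters in cubes of every dimension, and an induction which turns a complex of local sections and higher homotopies into a single section. The later treatments in [F4, Chapter 6], [St1], [St2] and [Ku] streamline and extend this scheme, but still depend on it. For fiber bundles the complexes can be traded for Morse theory [HL, FP1], but an elliptic submersion need not be locally trivial.

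In this paper we prove the main theorem of [F1] without any of these tools, and without assuming Gromov's theorem or any other Oka principle. There are two ideas.

The first is to **add variables**. A continuous section is nearly a holomorphic function of $x$ and $\bar x$. We replace $\bar x$ by an independent variable $w$, extend approximately in the direction of $w$, and move $w$ to $0$. The extension passes through sets with convex fibers over $X$. Contracting these fibers provides the only homotopies needed for Runge approximation, so no topological induction arises.

The second is to **cut with one function at a time**. All gluing takes place along a set $\{|g|=1\}$, where it reduces to Laurent series in one variable. If $g$ vanishes on $X_0$, then the region $\{|g|>1/2\}$ is a Stein manifold over which $h$ is unramified, and the correction on the other side is divisible by $g$. This handles ramification, singularities and interpolation together.

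## 1. The results.

Complex spaces are reduced, finite dimensional and second countable. We fix a complete distance function on $Z$. "Near" a set means on an open neighborhood of it. The **ramification locus** $\mathrm{br}_h$ consists of the points $z\in Z$ such that $z$ or $h(z)$ is singular, or $dh_z$ is not surjective.

**Definition 1.** A **$d$-valued section** of $h$ is a map $F$ from $X$ to the symmetric power $Z^d_{\rm sym}$ such that all points of $F(x)$ lie in $h^{-1}(x)$. It is **unramified** over an open set if locally there $F=[F_1,\dots,F_d]$ with continuous sections $F_i$. We write $\delta_F$ for the set where the number of distinct points of $F(x)$ is less than its maximum.

**Definition 2.** Let $h$ be a submersion of manifolds over an open set $U\subset X$. A **dominating spray** over $U$ consists of a holomorphic vector bundle $E\to h^{-1}(U)$ and a holomorphic map $s\colon E\to Z$ which sends each $E_z$ into the fiber of $h$ through $z$, satisfies $s(0_z)=z$, and is a submersion of $E_z$ into that fiber at $0_z$. If such sprays exist locally over $U$, then $h$ is an **elliptic submersion** over $U$.

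The following is Theorem 1.1 of [F1]. Here $\mathcal H^k$ denotes Hausdorff measure.

**1.1 Theorem.** *Let $X$ be an irreducible Stein space of dimension $n$, let $h\colon Z\to X$ be a surjective holomorphic map, and let $X_0\supset h(\mathrm{br}_h)$ be a closed complex subvariety such that $h$ is an elliptic submersion over $X\setminus X_0$. Suppose that a continuous $d$-valued section $F$ is holomorphic near $X_0$, is unramified over $X\setminus X_0$, and has $\mathcal H^{2n-1}(\delta_F)=0$. Then $F$ is joined to a holomorphic $d$-valued section by a homotopy of continuous $d$-valued sections $F_t$, all of which are holomorphic near $X_0$, unramified over $X\setminus X_0$, and equal to $F$ on $X_0$.*

We deduce it from a result on ordinary sections. Let $\mathcal J\subset\mathcal O_X$ be a coherent ideal sheaf with zero set $X_0$. Two sections $f,f'$, holomorphic near $X_0$, **agree modulo $\mathcal J$** if they are equal on $X_0$ and $u\circ f'-u\circ f\in\mathcal J_x$ for all $x\in X_0$ and $u\in\mathcal O_{Z,f(x)}$.

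**1.2 Theorem.** *Let $X$ be a Stein space, $\mathcal J$ a coherent ideal sheaf with zero set $X_0$, and $K\subset X$ a compact $\mathcal O(X)$-convex set. Let $h\colon Z\to X$ be a holomorphic map which is an elliptic submersion over $X\setminus(K\cup X_0)$. Given $\epsilon>0$ and a continuous section $f$ which is holomorphic near $K\cup X_0$, there is a homotopy of continuous sections $f_t$ from $f_0=f$ to a holomorphic section $f_1$. All $f_t$ are holomorphic on one neighborhood of $K\cup X_0$, agree with $f$ modulo $\mathcal J$, and are $\epsilon$-close to $f$ on $K$.*

*Remarks.* 1. Taking for $\mathcal J$ a power of the ideal of $X_0$ gives Theorem 2.1 of [F1]. Applying this to a pull-back of $h$ gives the lifting theorem [F1, Theorem 1.3].

2. General ideals are useful because $X$ need not be normal in Theorem 1.1. Interpolation modulo the conductor will make the $F_t$ holomorphic, and not just weakly holomorphic, along $X_0$.

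The paper is organized as follows. Section 2 contains the approximation and gluing lemmas. Section 3 treats submersions, Section 4 proves Theorem 1.2, and Sections 5 and 6 pass to multivalued sections.

Several ingredients are known, although we prove them in the form needed. Lemma 2.1 is standard, and Lemma 2.2 is the simplest case of the Runge theorem of Grauert and Gromov (see [FP1, §4]). Gluing by sprays comes from [Gro2, FP1]. The contraction which glues only their centers is that of [OA, Lemma 2.8] and [ADG, §2], and lifting a problem to a product is Oka's device [O1]. The vertical vector fields in Proposition 2.4 and the normalized graph in Section 5 are ideas from [F1]. Lemma 3.2 is a Mergelyan theorem in the tradition of [HW] and [F4, Chapter 3], and the caps in Proposition 3.3 are a variant of the bumps in [HL] and [Ku]. Adding variables has antecedents in Gromov's view of formal sections as germs along a diagonal [Gro1, §2.2] and in the complexified parameters of [F3]. The two reductions described in the introduction appear to be new.

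## 2. Approximation and gluing.

We use classical Stein theory freely: Theorems A and B, the Oka–Weil theorem for vector bundles, the existence of complementary subbundles, the embedding theorem, and Grauert's solution of the Levi problem [GR1, Ho]. We also use three general facts.

- **(a)** A locally closed Stein subvariety of a complex space has a Stein neighborhood [Si]. This applies to the image of a holomorphic section over a Stein open set.
- **(b)** If $X$ is Stein, $K\subset X$ is compact and $\mathcal O(X)$-convex, and $X_0$ is a closed subvariety, then $K\cup X_0$ has a basis of Stein neighborhoods [F2, Theorem 2.1].
- **(c)** A holomorphic vector field on a complex space, that is, a derivation of its structure sheaf, has a local holomorphic flow [Ka].

By a section over a subset of $X\times\mathbb C^m$ we mean a map $G$ into $Z$ with $h(G(x,w))=x$. This is the same as a section of $h\times\mathrm{id}$. A spray for $h$ gives one for $h\times\mathrm{id}$.

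**2.1 Lemma.** *Let $M\to Y$ be a holomorphic submersion onto a Stein manifold and $E\to Y$ a holomorphic vector bundle. Let $s$ be a fiber preserving holomorphic map from a neighborhood of the zero section to $M$ such that each $s\colon E_y\to M_y$ is a submersion at $0_y$. For compact $C\subset Y$ there is a fiber preserving holomorphic map $\gamma$ into $E$, defined near $\{(0_y,s(0_y)):y\in C\}$ in $E\times_YM$, such that $s(\gamma(e,z))=z$, and $\gamma(e,s(e))=e$ for $e$ near $\{0_y:y\in C\}$.*

*Proof.* Let $E'\subset E$ be the kernel of the fiber derivative of $s$ along the zero section, and let $\beta\colon E\to E'$ be a holomorphic projection. The map $(\beta,s)$ into $E'\times_YM$ is injective on the zero section and locally biholomorphic along it. Hence it is biholomorphic near $\{0_y:y\in C\}$. Put $\gamma(e,z)=(\beta,s)^{-1}(\beta(e),z)$. ♠

**2.2 Lemma.** *Let $h\colon Z\to Y$ be a submersion with a dominating spray $(E,s)$ over the whole Stein manifold $Y$. Let $f_t$ $(0\le t\le1)$ be a homotopy of holomorphic sections near a compact $\mathcal O(Y)$-convex set $N$. If $f_0$ is a uniform limit on $N$ of holomorphic sections over $Y$, then so is $f_1$.*

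*Proof.* Fix $t_0$. By (a), $f_{t_0}(N)$ has a Stein neighborhood $V$. Apply Lemma 2.1 to the first projection $V\times_YZ\to V$ and the map $E_z\ni e\mapsto(z,s(e))$. Evaluating $\gamma$ at $e=0_z$ gives a holomorphic map $\xi$, on a neighborhood $\Omega\subset Z\times_YZ$ of the diagonal of $f_{t_0}(N)$, with
$$\xi(z,z')\in E_z,\qquad s(\xi(z,z'))=z'.$$
For $t,t'$ close to $t_0$, the map $(f_t,f_{t'})$ sends $N$ into $\Omega$. If $f_t$ is approximable, the same is true of $(G,f_{t'})$ for some global holomorphic section $G$. Then $\xi(G,f_{t'})$ is a holomorphic section of $G^*E$ near $N$. Approximating it by global sections and applying $s$, we see that $f_{t'}$ is approximable. Thus approximability is locally constant in $t$. ♠

For the rest of this section, $X$ is a Stein space, $L\subset X$ is compact and $\mathcal O(X)$-convex, and $g\in\mathcal O(X)$ vanishes on a closed subvariety $X_0$, possibly empty. Set
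$$A=L\cap\{|g|\le1\},\qquad B=L\cap\{|g|\ge1\},\qquad C=A\cap B.\tag{2.1}$$

**2.3 Lemma.** *Let $O$ be an open neighborhood of $C$ and $\mathbb B\subset\mathbb C^p$ an open ball about $0$. Let $c_k\colon O\times\mathbb B\to\mathbb C^p$ be holomorphic maps tending uniformly to $0$. For large $k$ there are holomorphic maps $a_k$ near $A\cup X_0$ and $b_k$ near $B$, with values in $\mathbb C^p$, such that $a_k$ is divisible by $g$ and*
$$a_k(x)=b_k(x)+c_k(x,b_k(x))\quad\text{near }C.$$
*Moreover, $a_k\to0$ uniformly on $A$ and $b_k\to0$ uniformly on $B$.*

*Proof.* Put $\Omega_j=\{e^{-j\eta}<|\zeta|<e^{j\eta}\}\subset\mathbb C$ for $j=1,2$. For small $\eta>0$ the closed set $g^{-1}(\overline\Omega_2)\setminus O$ misses $L\cup X_0$. By (b) it misses a Stein neighborhood $P$ of $L\cup X_0$.

The subvariety $\{\zeta=g(x)\}$ of the Stein space $P\times\Omega_2\times\mathbb B$ carries the maps $c_k$. By Theorem B and the open mapping theorem, they have holomorphic extensions $\tilde c_k(x,\zeta,v)$ tending to $0$ locally uniformly. After multiplication by $g(x)/\zeta$, these extensions vanish for $x\in X_0$.

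Every bounded holomorphic map $u\colon\Omega_1\to\mathbb C^p$ has a Laurent decomposition $u=u^+-u^-$. Here $u^+$ is holomorphic for $|\zeta|<e^\eta$ with $u^+(0)=0$, and $u^-$ is bounded and holomorphic for $|\zeta|>e^{-\eta}$. There is a constant $M\ge1$ with $\|u^\pm\|\le M\|u\|$ in the sup norms. Indeed, Cauchy's formula bounds $u^+$ for $|\zeta|\le1$ and $u^-$ for $|\zeta|\ge1$, and the identity $u=u^+-u^-$ gives the remaining bounds.

Fix $r>0$ smaller than the radius of $\mathbb B$. Let $\epsilon_k(x)$ be the maximum of $|\tilde c_k(x,\zeta,v)|$ for $\zeta\in\overline\Omega_1$ and $|v|\le r$. For large $k$ the open set $P_k=\{\epsilon_k<r/(4M)\}$ contains $L\cup X_0$. For $x\in P_k$, the operator
$$u\longmapsto\tilde c_k(x,\cdot\,,u^-(\cdot))$$
maps the ball $\|u\|\le r/(2M)$ into itself. By Cauchy's estimate its Lipschitz constant there is at most $2M\epsilon_k(x)/r<1/2$.

Iteration from $u=0$ therefore converges uniformly to a fixed point $u(x,\zeta)$. It is holomorphic on $P_k\times\Omega_1$ and bounded by $\epsilon_k(x)$. Take $a_k(x)=u^+(x,g(x))$ and $b_k(x)=u^-(x,g(x))$. ♠

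**2.4 Proposition. (Gluing)** *Let $h\colon Z\to X$ be a holomorphic map which is a submersion of manifolds over a neighborhood of $C$. Let $f$ be a holomorphic section near $A\cup X_0$.*

*(i) There are a closed ball $\Delta\subset\mathbb C^p$ about $0$, a compact neighborhood $N_0$ of $C$, and a holomorphic section $\sigma$ near $((A\cup N_0)\times\Delta)\cup(X_0\times\{0\})$ with $\sigma(x,0)=f(x)$. There is also a holomorphic $\mathbb C^p$-valued map $\gamma$, defined near $\{(v,\sigma(x,v)):x\in N_0,\ v\in\Delta\}$, such that*
$$\sigma(h(z),\gamma(v,z))=z,\qquad\gamma(v,\sigma(x,v))=v.\tag{2.2}$$

*(ii) Let $N\subset N_0$ be a compact neighborhood of $C$. Let $\tau_k$ be holomorphic sections near $(B\cup N)\times\Delta$ which converge to $\sigma$ uniformly on $N\times\Delta$. For large $k$ there are maps $a_k,b_k$ as in Lemma 2.3 with*
$$a_k(x)=\gamma\bigl(b_k(x),\tau_k(x,b_k(x))\bigr)\quad\text{near }C.\tag{2.3}$$
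*The sections $\sigma(x,a_k(x))$ for $|g|\le1$ and $\tau_k(x,b_k(x))$ for $|g|\ge1$ define a holomorphic section $f_k$ near $L\cup X_0$, and $f_k\to f$ uniformly on $A$.*

*Proof.* (i) By (a) and (b), $f(A\cup X_0)$ has a Stein neighborhood $V\subset Z$. The vector fields which annihilate all functions pulled back from $X$ form a coherent sheaf, the dual of $\Omega^1_{Z/X}$. Near $f(C)$ it is the sheaf of sections of $\ker dh$. By Theorem A, finitely many such fields on $V$ span $\ker dh$ along $f(C)$. Their flows $\phi^1,\dots,\phi^p$ preserve the fibers of $h$. Set
$$\sigma(x,v)=\phi^1_{v_1}\circ\dots\circ\phi^p_{v_p}(f(x)).$$
Lemma 2.1, applied to $\sigma$ over a small Stein neighborhood of $C$, gives $\gamma$. Now choose $N_0$ and $\Delta$ small.

(ii) On the interior of $N\times\Delta$, the maps $c_k(x,v)=\gamma(v,\tau_k(x,v))-v$ are defined for large $k$ and tend uniformly to $0$. Lemma 2.3 gives (2.3). By (2.2), the two sections agree near $C$. The first is defined near all of $X_0$ because $a_k$ vanishes there. ♠

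## 3. Sections of elliptic submersions.

In this section we prove Gromov's theorem over compact sets.

**3.1 Theorem.** *Let $h\colon Z\to X$ be an elliptic submersion over a Stein manifold. Let $K\subset L$ be compact subsets of $X$, with $K$ being $\mathcal O(X)$-convex. If a continuous section $f$ is holomorphic near $K$, there is a homotopy of continuous sections $f_t$ over a neighborhood of $L$ such that $f_0=f$, $f_1$ is holomorphic, and all $f_t$ are as close to $f$ on $K$ as we wish.*

Let $f$ be holomorphic on an open set $U\supset K$. Choose a proper embedding $\iota$ of $X$ into a Euclidean space, with $|\iota|<1/2$ on $K$. Cover the compact set $\{|\iota|\le1\}\setminus U$ by finitely many sets $\{|u_j|>1\}$, where $u_j\in\mathcal O(X)$ and $|u_j|<1$ on $K$. Adjoining high powers of the $u_j$ to $\iota$, we realize $X$ as a closed submanifold of some $\mathbb C^l$ so that
$$K\subset K_1:=\{x\in X:|x|\le1\}\subset U.$$
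Choose $R>0$ such that $L$ lies in the interior of $L_1:=\{x\in X:|x|^2\le1+R\}$.

We add the variables $w=(\lambda,\mu)\in\mathbb C\times\mathbb C^l=\mathbb C^m$ and consider the compact set
$$S=\{(x,\lambda,\mu)\in X\times\mathbb C^m:\ \lambda\in[0,1],\ \ \bar\mu=\lambda x,\ \ |x|^2\le1+R\lambda\}.\tag{3.1}$$
Its projection to $X$ is $L_1$, and its slice $\{\lambda=0\}$ is $K_1\times\{0\}$.

**3.2 Lemma.** *The section $(x,w)\mapsto f(x)$ is a uniform limit on $S$ of sections which are holomorphic near $S$.*

*Proof.* We may assume that $f$ is smooth, after a small perturbation which leaves it unchanged near $K_1$. Write $\tilde h=h\times\mathrm{id}$ and
$$\Gamma=\{(f(x),w):(x,w)\in S\}\subset Z\times\mathbb C^m.$$
Throughout the proof, $x=h(z)$.

*Step 1: $\Gamma$ has a Stein neighborhood.* Cover $X$ by open sets $U_i$ such that a neighborhood of $f(U_i)$ has a holomorphic embedding $y_i$ into a Euclidean space. By (a), we can take for $U_0$ a Stein neighborhood of $K_1$ on which $f$ is holomorphic. Let $\chi_i$ be a subordinate smooth partition of unity with $\chi_0=1$ near $K_1$. Near $f(X)$ define
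$$\delta(z)=\sum_i\chi_i(x)\,|y_i(z)-y_i(f(x))|^2.$$
This function vanishes exactly on $f(X)$. It is strictly plurisubharmonic on each fiber of $h$, and plurisubharmonic over $\{|x|^2<1+2\eta\}$ for some $\eta>0$.

The function $\rho=(\operatorname{Im}\lambda)^2+|\bar\mu-\lambda x|^2$ on $X\times\mathbb C^m$ has Levi form
$$\tfrac12|d\lambda|^2+|d\mu|^2+|d(\lambda x)|^2.$$
This is nonnegative, and positive definite where $\lambda\ne0$. On the compact set $\Gamma\cap\{|x|^2\ge1+\eta\}$ we have $\lambda>0$. There the Levi form of $\rho\circ\tilde h$ degenerates only on $\ker d\tilde h$, where that of $\delta$ is positive. Hence $\delta+M\rho$ is strictly plurisubharmonic near this set for large $M$, and so is plurisubharmonic near all of $\Gamma$.

Let $\vartheta\ge0$ be a smooth convex increasing function vanishing exactly on $(-\infty,0]$. Then
$$\Psi=\delta+M\rho+\vartheta(-\operatorname{Re}\lambda)+\vartheta(\operatorname{Re}\lambda-1)+\vartheta(|x|^2-1-R\operatorname{Re}\lambda)$$
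is nonnegative and plurisubharmonic near $\Gamma$, is strictly plurisubharmonic on the fibers of $\tilde h$, and has zero set $\Gamma$. Take a small relatively compact open neighborhood $O$ of $\Gamma$ and $0<c<\inf_{\partial O}\Psi$. The set $W=O\cap\{\Psi<c\}$ has the strictly plurisubharmonic exhaustion $(c-\Psi)^{-1}+|x|^2+|w|^2$, so it is Stein.

*Step 2: reduction to functions.* Let $y\colon W\to\mathbb C^q$ be a holomorphic embedding. Let $Q\subset W\times\mathbb C^q$ be a holomorphic subbundle complementary to $dy(\ker d\tilde h)$. The map
$$Q\ni(e,\xi)\longmapsto(\tilde h(e),\,y(e)+\xi)\in(X\times\mathbb C^m)\times\mathbb C^q$$
is injective on the zero section and locally biholomorphic along it, hence biholomorphic near $\Gamma$. Its inverse, followed by the projection to $Z$, is a holomorphic map $r$ satisfying
$$h(r(x,w,\xi))=x,\qquad r\bigl(x,w,y(f(x),w)\bigr)=f(x)\quad\text{for }(x,w)\in S.$$
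It is therefore enough to approximate $y(f(x),w)$ on $S$ by holomorphic maps $X\times\mathbb C^m\to\mathbb C^q$.

*Step 3: approximation of functions.* On the slice $K_1\times\{0\}$ this is possible by the Oka–Weil theorem. It remains to approximate continuous functions on $S$ which vanish on this slice.

On $S$ we have $\bar\lambda=\lambda$ and $\bar\mu_j=\lambda x_j$. So the algebra generated by the holomorphic functions $\lambda$, $\lambda x_j$, $\mu_j$ is closed under conjugation on $S$. It separates the points of $S\setminus\{\lambda=0\}$ and has no common zero there. The Stone–Weierstrass theorem completes the proof. ♠

Let $\mathcal L$ be the real vector space of functions $\operatorname{Re}\ell$, where $\ell\in\mathcal O(X\times\mathbb C^m)$ is affine in $w$. Call a compact set **$\mathcal L$-convex** if it is an intersection of sets $\{u\le0\}$ with $u\in\mathcal L$. Such a set has convex fibers over $X$. It is also holomorphically convex, as the functions $e^\ell$ show.

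The set $S$ is $\mathcal L$-convex. Indeed, it is cut out by convex conditions on $(x,\lambda)$ and by the equations
$$\operatorname{Re}(\mu_j-\lambda x_j)=0,\qquad\operatorname{Im}(\mu_j+\lambda x_j)=0.$$
Choose an open ball $\mathbb B\subset\mathbb C^m$ about $0$ with $S\subset L_1\times\mathbb B$. The set $T=L_1\times\overline{\mathbb B}$ is also $\mathcal L$-convex.

**3.3 Proposition.** *Every holomorphic section near $S$ is a uniform limit on $S$ of holomorphic sections near $T$.*

*Proof.* Let the section be holomorphic on an open set $V\supset S$. By compactness there are finitely many $u_j\in\mathcal L$, negative on $S$, such that
$$S':=T\cap\bigcap_j\{u_j\le0\}\subset V.$$
For each $x_0\in L_1$ choose $w_0$ with $(x_0,w_0)\in S$. Then choose a compact $\mathcal O(X)$-convex neighborhood $D$ of $x_0$ so small that $h$ has a dominating spray over a neighborhood of $D$ and
$$(D\cap L_1)\times\{w_0\}\subset S'.\tag{3.2}$$
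Call a subset of $T$ **small** if its projection lies in the interior of one of these sets $D$. A **cut** replaces a compact set $T'\subset T$ by $T'\cap\{u\le0\}$, where $u\in\mathcal L$, $u\le0$ on $S'$, and the cap $T'\cap\{u\ge0\}$ is small.

*Step 1: finitely many cuts reduce $T$ to a subset of $V$.* Let $\mathcal F$ be the family of sets obtained from $T$ by finitely many cuts. Its members are $\mathcal L$-convex and contain $S'$. Since subsets of small sets are small, $\mathcal F$ is closed under finite intersections. By compactness it suffices to show that $T_\infty=\bigcap\mathcal F$ equals $S'$.

Suppose not. Then some $u\in\mathcal L$ satisfies $u\le0$ on $S'$ and $\max_{T_\infty}u>0$. For $\epsilon>0$, let $e=(x_0,w_1)$ maximize $u+\epsilon|x|^2$ on $T_\infty$, and put
$$u'=u+\epsilon\bigl(|x|^2-|x-x_0|^2\bigr)\in\mathcal L.$$
Then $u'\le u'(e)-\epsilon|x-x_0|^2$ on $T_\infty$. We have $u'(e)\ge\max_{T_\infty}u$, while $u'\le\epsilon(1+R)$ on $S'$. Fix $\epsilon$ so small that $u'(e)>\max_{S'}u'$.

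For $c$ slightly less than $u'(e)$, we have $u'<c$ on $S'$, and $T_\infty\cap\{u'\ge c\}$ is small. By compactness, $T'\cap\{u'\ge c\}$ is small for some $T'\in\mathcal F$. Thus $T'\cap\{u'\le c\}$ belongs to $\mathcal F$. It does not contain $e$, which is a contradiction.

*Step 2: undoing a cut.* Let $T'\in\mathcal F$, and let $A=T'\cap\{\operatorname{Re}\ell\le0\}$ be obtained by a cut with cap $B$. We show that any holomorphic section near $A$ can be approximated on $A$ by holomorphic sections near $T'$.

This is the situation (2.1) on $X\times\mathbb C^m$, with $g=e^\ell$ and $X_0=\emptyset$. Proposition 2.4(i) gives a section $\sigma(x,w,v)$ near $A\times\Delta$ and a neighborhood $N_0$ of $C=A\cap B$.

Choose $D$ and $w_0$ as in (3.2), with $B$ lying over $D$. For $(x,w)\in C$, both $(x,w)$ and $(x,w_0)$ belong to $A$, and hence so does the segment between them. Therefore
$$\sigma_t(x,w,v)=\sigma\bigl(x,\,w_0+t(w-w_0),\,v\bigr),\qquad0\le t\le1,$$
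is a homotopy of holomorphic sections near $C\times\Delta$, ending at $\sigma_1=\sigma$.

The section $\sigma_0$ does not depend on $w$. By (3.2) it is holomorphic on the Stein manifold $Y=D'\times\mathbb C^m\times\Delta'$, where $D'$ is a small Stein neighborhood of $D\cap L_1$ and $\Delta'$ is an open ball slightly larger than $\Delta$. We may assume that $h$ has a dominating spray over $D'$.

Since $C$ is $\mathcal L$-convex, it has a holomorphically convex compact neighborhood $N\subset N_0$ such that $N\times\Delta\subset Y$ and the homotopy is defined near $N\times\Delta$. By Lemma 2.2, $\sigma$ is a uniform limit on $N\times\Delta$ of holomorphic sections over $Y$. As $Y\supset(B\cup N)\times\Delta$, Proposition 2.4(ii) gives the required approximation.

The proposition follows by undoing the cuts of Step 1 in reverse order. ♠

*Proof of Theorem 3.1.* Put $\lambda(x)=\max(0,|x|^2-1)/R$ and $\varphi(x)=(\lambda(x),\lambda(x)\bar x)$. Then $\varphi=0$ on $K$, and $(x,\varphi(x))\in S$ for $x\in L_1$. By Lemma 3.2 and Proposition 3.3, there is a holomorphic section $G$ near $T$ such that $G(x,\varphi(x))$ is as close as we wish to $f(x)$ on $L_1$.

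Join these two sections by short geodesics in the fibers, using a Riemannian metric on $Z$. Continue with the homotopy
$$G\bigl(x,(1-t)\varphi(x)\bigr),\qquad0\le t\le1.$$
It is constant on $K$ and ends at the holomorphic section $G(x,0)$. ♠

## 4. Proof of Theorem 1.2.

We return to a Stein space $X$ and first cross a single level set of $|g|$.

**4.1 Proposition.** *In the situation (2.1), let $h$ be an elliptic submersion over $X'=\{|g|>1/2\}$, and let $K\subset L\setminus X'$ be compact. Let $f$ be a continuous section over $X$ which is holomorphic near $A\cup X_0$. Then there is a homotopy of continuous sections $f_t$ over $X$ such that $f_0=f$ and $f_1$ is holomorphic near $L\cup X_0$. On a fixed neighborhood of $K\cup X_0$ it has the form*
$$f_t(x)=\sigma(x,ta(x)),\tag{4.1}$$
*where $\sigma$ is given by Proposition 2.4, and $a$ is holomorphic, divisible by $g$, and as small as we wish on $K$.*

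*Proof.* Take $\sigma,\gamma,N_0,\Delta$ from Proposition 2.4(i). The set $X'$ is a Stein manifold. The set $C$ is $\mathcal O(X')$-convex, since $L$ is $\mathcal O(X)$-convex and $g,1/g\in\mathcal O(X')$. Choose a compact $\mathcal O(X')$-convex neighborhood $N$ of $C$ in $X'\cap\operatorname{int}N_0$.

Let $\chi\colon X\to[0,1]$ be continuous, supported in $\operatorname{int}N_0$, and equal to $1$ near $N$. Let $\Delta'$ be an open ball slightly larger than $\Delta$. The section $\sigma(x,\chi(x)v)$, extended by $f(x)$ for $x\notin N_0$, is continuous over $X'\times\Delta'$ and holomorphic near $N\times\Delta$.

Apply Theorem 3.1 to this section. We obtain homotopies $\tau_{k,t}$ $(k\in\mathbb N)$ over neighborhoods of $(B\cup N)\times\Delta$ such that:

- $\tau_{k,0}(x,0)=f(x)$;
- $\tau_{k,1}$ is holomorphic;
- $\tau_{k,t}\to\sigma$ on $N\times\Delta$ as $k\to\infty$, uniformly also in $t$.

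Proposition 2.4(ii), applied to $\tau_{k,1}$, gives maps $a_k,b_k$ and a holomorphic section near $L\cup X_0$. It remains to join this section to $f$.

Fix a large $k$ and omit it from the notation. Near $B$ set
$$f_t(x)=\tau_t(x,tb(x)).$$
Near $C$ the map $e_t(x)=\gamma(tb(x),f_t(x))$ is defined. For $k$ large, both $e_t$ and $a$ take values in $\operatorname{int}\Delta$ near $C$. By (2.2) and (2.3), on a neighborhood $O\subset N$ of $C$ we have
$$f_t(x)=\sigma(x,e_t(x)),\qquad e_0=0,\qquad e_1=a.$$
Choose a continuous function $\kappa\colon X\to[0,1]$ with compact support in $O$ and equal to $1$ near $C$. Near $A\cup X_0$ set
$$f_t(x)=\sigma\bigl(x,\ \kappa(x)e_t(x)+(1-\kappa(x))\,ta(x)\bigr).$$
The two definitions agree near $C$. Using the first for $|g|\ge1$ and the second for $|g|\le1$, we obtain a homotopy from $f$ to the glued section on a neighborhood of $L\cup X_0$. It satisfies (4.1), because the support of $\kappa$ misses $K\cup X_0$.

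Finally, extend the homotopy to $X$ as $f_{t\beta(x)}(x)$, where $\beta\colon X\to[0,1]$ is continuous, supported in that neighborhood, and equal to $1$ near $L\cup X_0$. ♠

*Proof of Theorem 1.2.* Let $f$ be holomorphic on an open set $U\supset K\cup X_0$, and let $L\supset K$ be compact and $\mathcal O(X)$-convex.

For each $x\in L\setminus U$ there is $g\in\Gamma(X,\mathcal J)$ with $|g(x)|>1$ and $|g|<1/2$ on $K$. To find it, take a section of $\mathcal J$ not vanishing at $x$, and multiply it by a high power of a function $u\in\mathcal O(X)$ with $|u(x)|>1$ and $|u|<1$ on $K$. Choose finitely many such functions $g_1,\dots,g_r$ so that the sets $\{|g_i|>1\}$ cover $L\setminus U$. Put
$$L_i=L\cap\{|g_j|\le1\text{ for all }j>i\},\qquad0\le i\le r.$$
These sets are $\mathcal O(X)$-convex, and
$$K\subset L_0\subset U,\qquad L_{i-1}=L_i\cap\{|g_i|\le1\},\qquad L_r=L.$$

Each set $\{|g_i|>1/2\}$ misses $K\cup X_0$, so Proposition 4.1 applies successively to $(L_i,g_i)$ for $i=1,\dots,r$. It deforms $f$ to a section which is holomorphic near $L\cup X_0$. By (4.1), the sections in this homotopy are holomorphic on a fixed neighborhood of $K\cup X_0$, agree with $f$ modulo $\mathcal J$, and are arbitrarily close to $f$ on $K$.

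Now exhaust $X$ by compact $\mathcal O(X)$-convex sets $K=K_0,K_1,\dots$ with $K_j\subset\operatorname{int}K_{j+1}$. Apply the preceding construction to each pair $K_j\subset K_{j+1}$ in turn, moving the section by less than $2^{-j-2}\epsilon$ on $K_j$. Run the $j$-th homotopy during the interval $[1-2^{-j},1-2^{-j-1}]$.

As $t\to1$, the sections converge locally uniformly to a holomorphic section $f_1$. It agrees with $f$ modulo $\mathcal J$ by the closure theorem for coherent ideals. The $j$-th homotopy is holomorphic on an open set $U_j\supset K_j\cup X_0$. Each point of $X$ has a neighborhood contained in all but finitely many $U_j$, so $\bigcap_jU_j$ is a neighborhood of $K\cup X_0$. ♠

## 5. The cover defined by a multivalued section.

Assume the hypotheses of Theorem 1.1. There is nothing to prove if $X_0=X$, so let $X^*=X\setminus X_0$ be a dense open submanifold. We need two standard facts.

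- **(d)** A closed set of zero $\mathcal H^{2n-1}$ measure in a connected complex $n$-manifold has dense connected complement [Ch, Appendix].
- **(e)** For a function $u$ and a point $[z_1,\dots,z_d]\in Z^d_{\rm sym}$, write $u[z_1,\dots,z_d]=\sum_iu(z_i)$. A continuous map $G\colon X\to Z^d_{\rm sym}$ is holomorphic near $x_0$ if and only if $u[G]$ is holomorphic near $x_0$ for every function $u$ holomorphic near the finite set $G(x_0)$.

To see (e), embed a neighborhood $W$ of $G(x_0)$ into $\mathbb C^q$. The power sums of the monomials of degree at most $d$ generate the symmetric polynomials, and they embed $W^d_{\rm sym}$ (see [W, Appendix V] and [BM, Chapter 1]).

**5.1 Lemma.** *There are a Stein space $Y$, a finite holomorphic map $\pi\colon Y\to X$, and a continuous map $e\colon Y\to Z$ with the following properties.*

*(i) $e(y)\in F(\pi(y))$ for all $y$, and $e$ is holomorphic near $Y_0=\pi^{-1}(X_0)$.*

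*(ii) $Y^*=Y\setminus Y_0$ is an unramified covering of $X^*$, and there is a locally constant function $\nu\colon Y^*\to\{1,\dots,d\}$ such that*
$$F(x)=\sum_{\pi(y)=x}\nu(y)\,[e(y)],\qquad x\in X^*.$$

*Proof.* Call a continuous section $\phi$ over an open subset of $X^*$ a **branch** if $\phi(x)\in F(x)$ everywhere. Suppose $x\notin\delta_F$, and take disjoint neighborhoods of the distinct points of $F(x)$. Since their number is maximal, each contains exactly one point of $F(x')$ for $x'$ near $x$. Thus two branches which agree at $x$ agree near $x$.

The set $\delta_F$ is closed. By (d), two branches over a connected open set $O$ are equal if they agree at one point of $O\setminus\delta_F$. Consequently, if $F=[F_1,\dots,F_d]$ on $O$, every germ of a branch is the germ of some $F_i$, and distinct $F_i$ have distinct germs everywhere.

The germs of branches therefore form a finite covering $Y^*\to X^*$, which we give the induced complex structure. Let $e$ be evaluation, and let $\nu(y)$ be the number of indices $i$ for which $F_i$ has germ $y$. This is the multiplicity of the branch at nearby points outside $\delta_F$, so it is well defined. This gives (ii).

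Let $F$ be holomorphic on an open set $U\supset X_0$, and let $V\subset h^{-1}(U)$ be the union of the sets $F(x)$ for $x\in U$. It is the image of the analytic set
$$\{(x,z_1,\dots,z_d):x\in U,\ [z_1,\dots,z_d]=F(x)\}$$
under the finite map $(x,z)\mapsto z_1$. Hence $V$ is a subvariety, finite over $U$.

Over $U\setminus X_0$ the branches are holomorphic. Indeed, for a local holomorphic function $u$, the function $u\circ F_i$ is a continuous root of the monic polynomial $\prod_j(\zeta-u\circ F_j)$, whose coefficients are holomorphic. So there $V$ is locally a union of distinct holomorphic graphs, and its normalization is the restriction of $Y^*$.

Glue the normalization of $V$ to $Y^*$ over $U\setminus X_0$. This gives $Y$, $\pi$ and $e$. A space finite over a Stein space is Stein. ♠

## 6. Proof of Theorem 1.1.

Let $\widetilde{\mathcal O}_X$ be the sheaf of weakly holomorphic functions on $X$. The **conductor** $\mathcal C$ is the annihilator of $\widetilde{\mathcal O}_X/\mathcal O_X$. It is a coherent ideal sheaf [GR2], and its zero set lies in $X_{\rm sing}\subset X_0$. Let $\mathcal I$ be the product of $\mathcal C$ with the ideal of $X_0$. Then $\mathcal J=\mathcal I\cdot\mathcal O_Y$ is coherent, with zero set $Y_0$.

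The map $e$ defines a section of the reduced pull-back $Y\times_XZ\to Y$. Over $Y^*$ this pull-back is locally isomorphic to $h$ over $X^*$, so it is an elliptic submersion there. Theorem 1.2 gives a homotopy $e_t\colon Y\to Z$ with $h\circ e_t=\pi$, from $e_0=e$ to a holomorphic map $e_1$. All $e_t$ are holomorphic on a fixed neighborhood of $Y_0$ and agree with $e$ modulo $\mathcal J$. Define
$$F_t(x)=\sum_{\pi(y)=x}\nu(y)\,[e_t(y)]\quad(x\in X^*),\qquad F_t(x)=F(x)\quad(x\in X_0).$$
Then $F_0=F$. Over $X^*$ this is a homotopy of unramified $d$-valued sections, and $F_t$ is holomorphic wherever $e_t$ is holomorphic near the whole fiber of $\pi$. Since $\pi$ is proper, it remains only to check continuity and holomorphy at a point $x_0\in X_0$.

As $x\to x_0$, the fiber $\pi^{-1}(x)$ approaches the finite set $\pi^{-1}(x_0)$, on which $e_t=e$. Hence the distance between $e_t(y)$ and $e(y)$ tends to $0$, uniformly for $y\in\pi^{-1}(x)$ and $t\in[0,1]$. Comparing with the formula for $F$ in Lemma 5.1, we get $F_t(x)\to F(x_0)$ uniformly in $t$. Thus the homotopy is continuous.

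Fix $t$ and a function $u$ holomorphic near $F(x_0)$. Let $c_1,\dots,c_r$ generate $\mathcal I_{x_0}$. Near $\pi^{-1}(x_0)$ we can write
$$u\circ e_t-u\circ e=\sum_j(c_j\circ\pi)\,v_j$$
with holomorphic functions $v_j$. For $x\in X^*$ near $x_0$, it follows that
$$u[F_t(x)]=u[F(x)]+\sum_jc_j(x)\sum_{\pi(y)=x}\nu(y)\,v_j(y).$$
The inner sums are bounded and holomorphic on $X^*$ near $x_0$, hence weakly holomorphic. Since $c_j\in\mathcal C_{x_0}$, the right-hand side extends holomorphically to a neighborhood of $x_0$. By continuity and the density of $X^*$, the extension equals $u[F_t]$.

By (e), $F_t$ is holomorphic near $x_0$. Thus every $F_t$ is holomorphic near $X_0$, and $F_1$ is holomorphic on $X$. ♠
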